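\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Cay}{Cay}

\title{Partitioning $\F_2^n$ without Large Cosets in the Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A question of Green asks whether every partition of $\F_2^n$ into $K$ sets has a part $A$ such that $A+A$ contains a coset of codimension $O_K(1)$. Jaber and Kumar proved this for coverings by three sets, two of which are Hamming balls of radius less than $n/2-7$ relative to different bases. We show that (1) the answer to Green's question is negative for every $K\ge5$, and (2) the theorem of Jaber and Kumar extends from two balls to any number $K$ of balls of radius $n/2-O_K(1)$. Green's question remains open for $K=3$ and $K=4$.
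\end{abstract}

\section{Introduction}

The sumset of a dense subset of $\F_2^n$ always contains a large affine subspace, but not always one of bounded codimension. Sanders \cite{San11} proved that if $A$ has density $\alpha$, then $A+A$ contains a coset of dimension $\Omega(\alpha n)$. In the other direction, a Hamming ball of radius $n/2-\sqrt n$ has constant density, while every coset in its sumset has codimension $\Omega(\sqrt n)$. This is the finite field version \cite{Gre05} of Ruzsa's \emph{niveau set} \cite{Ruz91}. Problem 53 in Green's list \cite{GreOp} asks whether this obstruction disappears for partitions.

\begin{question}\label{q}
Given a partition $\F_2^n=A_1\cup\dots\cup A_K$, must one of the sumsets $A_i+A_i$ contain a coset of codimension $O_K(1)$?
\end{question}

The answer is yes for $K=2$ \cite{San11}. The closest earlier work is that of Jaber and Kumar \cite{JK26}, who settled two special cases of $K=3$. Write $B_r(x)$ for the Hamming ball of radius $r$ about $x$, and $LB_r(x)$ for its image under an invertible linear map $L$. Their main theorem says that if $r<n/2-7$ and $\F_2^n=B_r(x_1)\cup LB_r(x_2)\cup S$, then $S+S=\F_2^n$. They also obtained a coset of codimension $1$ for coverings by one ball of radius less than $n/2-C\sqrt n$ and two arbitrary sets.

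Our main result answers Question~\ref{q} in the negative.

\begin{restatable}{thm}{mainthm}\label{thm:main}
For all sufficiently large $n$, there is a partition $\F_2^n=A_1\cup\dots\cup A_5$ such that no $A_i+A_i$ contains a coset of codimension at most $\frac12\log_2 n$.
\end{restatable}

Refining the partition gives a counterexample for every $K\ge5$.

Our second result shows that no counterexample can be built from a bounded number of niveau sets and one further set. It extends the main theorem of \cite{JK26} to any number of balls.

\begin{restatable}{thm}{ballthm}\label{thm:balls}
There is an absolute constant $C$, and for each $K\geq1$ a constant $C_K$, with the following property. Let $n\ge2$, let $L_1,\dots,L_K$ be invertible linear maps on $\F_2^n$, let $x_1,\dots,x_K\in\F_2^n$, and let
\[
r<n/2-\min\{C_K,\ CK^7\log_2 n\}.
\]
If $\F_2^n=L_1B_r(x_1)\cup\dots\cup L_KB_r(x_K)\cup S$, then $S+S=\F_2^n$.
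\end{restatable}

In particular, for fixed $c>0$, it takes at least $n^{1/14-o(1)}$ balls of radius $n/2-c\sqrt n$ to cover $\F_2^n$, even if each ball has its own basis. The lower bound in \cite{JK26} is four. Our constant $C_K$ is large, and for $K=2$ we do not recover the value $7$.

\subsection{Related Work}

\subsubsection{Colorings of Cayley graphs}
The sumset $A+A$ contains no coset of codimension $d$ exactly when $A$ is independent in a Cayley graph whose generating set meets all such cosets. Question~\ref{q} is therefore related to Payan's theorem that no Cayley graph on $\F_2^n$ has chromatic number $3$ \cite{Pay92}, and to Katznelson's question on chromatic number and Bohr recurrence \cite{Kat01}. In those settings all color classes are independent in the same graph. Our five sets use four different graphs, so Theorem~\ref{thm:main} does not answer Katznelson's question. Three of the sets are nonlinear relatives of niveau sets. The other two come from showing that the uncovered points form small components, an idea familiar from Beck's work on the local lemma \cite{Bec91}.

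\subsubsection{Discrepancy and weights in codes}
When all the balls share a basis, Theorem~\ref{thm:balls} is a discrepancy statement, and Spencer's theorem \cite{Spe85} allows radius $n/2-O(\sqrt K)$. For two bases, \cite{JK26} uses a theorem of Enomoto, Frankl, Ito and Nomura \cite{EFIN87} on weights in codes of rate $1/2$. Our proof is Fourier analytic. It bounds a weight enumerator by the rank deficiency of a random set, using the representation of Fortuin and Kasteleyn \cite{FK72}; see Samorodnitsky \cite{Sam20} for inequalities of this kind. Our test function is modeled on Selberg's minorant of a box, and the last step is a standard strategy for balancing games with finitely many vectors (compare \cite{Bar79}).

\subsection{Open Questions}

We were unable to decide Question~\ref{q} for $K=3$ and $K=4$. Our last two sets can absorb a remainder of density well below $1/n$. Three sets leave a remainder of density about $n^{-5/2}$, but the analogous construction with two sets leaves about $n^{-1/2}$. We also do not know whether the codimension in Theorem~\ref{thm:main} can be made a power of $n$, or whether one may take $C_K=O(\sqrt K)$ in Theorem~\ref{thm:balls}.

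\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:main} and~\ref{sec:balls} deduce Theorems~\ref{thm:main} and~\ref{thm:balls} from three lemmas each. These lemmas are proved in Sections~\ref{sec:mainlem} and~\ref{sec:balllem}, respectively.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$, $\wt$ for Hamming weight, and $\|\cdot\|$ for the Euclidean norm. The graph $\Cay(S)$ has vertex set $\F_2^n$, and joins $x$ to $x+s$ for each $s\in S$. For $\xi\in\F_2^n$, let $\chi_\xi(x)=(-1)^{\xi\cdot x}$. If $U$ is a subspace, the restriction of $\chi_\xi$ to $U^\perp$ depends only on the coset $c=\xi+U$, and we denote it by $\chi_c$. This identifies $\F_2^n/U$ with the dual of $U^\perp$. A coset of $U$ is \emph{nonzero} if it is not $U$ itself.

\begin{definition}
A subset of $\F_2^n$ is \emph{$d$-blocking} if it meets every coset of codimension $d$, and hence every coset of codimension at most $d$.
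\end{definition}

Every ball $B_d(\sigma)$ is $d$-blocking, because a system of $d$ independent affine equations has a solution supported on $d$ pivot coordinates.

\begin{definition}
Let $D\ge1$. A set $P$ of nonzero vectors in a finite vector space over $\F_2$ is \emph{$D$-generic} if, for every subspace $U$, it meets at least $|P|-D\dim U$ nonzero cosets of $U$.
\end{definition}

If $P$ is $D$-generic and $U$ is a subspace, then counting cosets gives three facts.
\begin{enumerate}
\item[(G1)] Every subset of $P$ is $D$-generic.
\item[(G2)] $|P\cap U|\le D\dim U$.
\item[(G3)] At most $2D\dim U$ elements of $P$ lie in $U$ or share their coset with another element of $P$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We recall the statement.

\mainthm*

Throughout this section and Section~\ref{sec:mainlem}, $n$ is sufficiently large and
\[
d=\lfloor\tfrac12\log n\rfloor,\qquad J=\lceil n^{3/2}\log^2n\rceil,\qquad N=\lceil1.2\,n/\log n\rceil.
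\]

The proof uses three lemmas. By the Borsuk--Ulam theorem, three closed sets without antipodal pairs cannot cover the unit sphere of $\R^3$. The first lemma says that they can cover the unit sphere of $\R^5$ if each set is given its own involution. For $i\in\{1,2,3\}$, let $\rho_i\colon\R^5\to\R^5$ fix the $i$-th coordinate and negate the other four.

\begin{lemma}\label{lem:sphere}
There are a constant $\eta>0$ and sets $E_1,E_2,E_3$, whose union is the unit sphere of $\R^5$, such that $E_i$ and $\rho_iE_i$ are at distance at least $\eta$ for each $i$.
\end{lemma}

The second lemma gives a small blocking set with no short linear relations.

\begin{lemma}\label{lem:vectors}
There is a list $\sigma_1,\sigma_2,\sigma_3,s_1,\dots,s_J$ of vectors in $\F_2^n$ such that $S=\{s_1,\dots,s_J\}$ is $d$-blocking, and every nonempty sublist with at most $N+3$ terms has a sum of weight at least $n/20$.
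\end{lemma}

Fix such a list. Given $F\colon\F_2^n\to\R^5$, call a point $x$ \emph{stable} if
\[
\|F(x+t)-F(x)\|<\tfrac\eta2\|F(x)\|\qquad\text{for all }t\in B_d(0).
\]
Note that a stable point has $F(x)\ne0$. The third lemma provides a map whose unstable points behave like a random set of density about $n^{-5/2}$.

\begin{lemma}\label{lem:field}
There is a random map $F\colon\F_2^n\to\R^5$, always satisfying $F(x+\sigma_i)=\rho_iF(x)$ for all $x$ and $i$, with the following property. For every set $X$ of $N$ points that induces a connected subgraph of $\Cay(S)$,
\[
\Pr[\text{every point of $X$ is unstable}]\le n^{-(5/2-o(1))N},
\]
where the $o(1)$ does not depend on $X$.
\end{lemma}

To see the role of the dimension $5$, think of $F$ as having $k$ Gaussian coordinates, each of which changes by about $n^{-1/2}$ when a bit is flipped. A point is then unstable when $F(x)$ is close to the origin, which has probability about $n^{-k/2}$. A blocking set has more than $n$ elements, so we need $k>2$ for the unstable points to break into small components. Using the antipodal map for all three sets would only allow $k=2$.

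\begin{proof}[Proof of Theorem~\ref{thm:main}]
A connected set of $N$ vertices of $\Cay(S)$ is determined by a root, the shape of a rooted plane spanning tree, and an element of $S$ for each edge of the tree. So there are at most $2^n(4J)^N$ such sets. By Lemma~\ref{lem:field}, the expected number consisting only of unstable points is at most
\[
2^n(4J)^Nn^{-(5/2-o(1))N}=2^nn^{-(1-o(1))N}=2^{-(0.2-o(1))n}.
\]
Fix an $F$ for which there are none, and let $Z$ be its set of unstable points.

Every component of the subgraph of $\Cay(S)$ induced on $Z$ has fewer than $N$ vertices. If a component contained an odd cycle, the generators used an odd number of times on that cycle would form a nonempty set of fewer than $N$ elements of $S$ with sum zero. This contradicts Lemma~\ref{lem:vectors}. The subgraph is therefore bipartite, and we let $A_4$ and $A_5$ be its two sides. Both $A_4+A_4$ and $A_5+A_5$ avoid $S$.

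Place each stable point $x$ in a set $A_i$, $i\in\{1,2,3\}$, such that $F(x)/\|F(x)\|\in E_i$. We claim that $A_i+A_i$ avoids $B_d(\sigma_i)$. Otherwise there are $x,y\in A_i$ with $y=x+t+\sigma_i$ and $t\in B_d(0)$. Then $F(x+t)=\rho_iF(y)$ is nonzero, and its direction lies in $\rho_iE_i$. Since $x$ is stable,
\[
\eta\le\left\|\frac{F(x)}{\|F(x)\|}-\frac{F(x+t)}{\|F(x+t)\|}\right\|\le\frac{2\|F(x)-F(x+t)\|}{\|F(x)\|}<\eta,
\]
a contradiction. Thus each of the five sumsets avoids a $d$-blocking set.
\end{proof}

\section{Proof of Theorem~\ref{thm:balls}}\label{sec:balls}

We now turn to coverings by balls.

\ballthm*

The distance from a point to the center of a ball is an affine function of $n$ linearly independent characters. The first lemma splits the resulting $Kn$ characters into generic layers.

\begin{lemma}\label{lem:chain}
Let $\Xi$ be a multiset in $\F_2^n$ with $|\Xi\cap U|\le K\dim U$ for every subspace $U$. There is a chain of subspaces $0=W_0<W_1<\dots<W_T=\F_2^n$, with $T\le1+\log n$, such that the following holds for each $k$. The nonzero cosets of $W_{k-1}$ that meet $\Xi\cap W_k$ form a $4K$-generic set $P_k\subseteq\F_2^n/W_{k-1}$, and each contains at most $4K$ members of $\Xi$.
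\end{lemma}

The other two lemmas balance a single layer. In both, $P$ is a $D$-generic set, $w_\xi\in\R^m$ satisfies $\|w_\xi\|\le D$ for each $\xi\in P$, and
\[
g(x)=\sum_{\xi\in P}\chi_\xi(x)w_\xi,\qquad Q(\theta)=\sum_{\xi\in P}\ip{\theta}{w_\xi}^2.
\]

\begin{lemma}\label{lem:balance}
Suppose $b\in\R^m$ satisfies $\ip\theta b^2\le Q(\theta)/(10m)$ for all $\theta\in\R^m$. Then some $x$ satisfies $\|g(x)-b\|\le C_0D^4m^3$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{lemma}\label{lem:hull}
Suppose that every $w_\xi$ lies in $\Z^m$. Then $0$ is in the convex hull of those values of $g$ that have norm at most $C(D,m)$, a constant depending only on $D$ and $m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Define $f\colon\F_2^n\to\Z^K$ by $f_j(x)=n-2\wt(L_j^{-1}x+x_j)$, so that $L_jB_r(x_j)=\{x:f_j(x)\ge n-2r\}$. We will show that
\begin{equation}\label{eq:disc}
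\min_x\|f(x)\|\le\min\{O_K(1),\ O(K^7\log n)\}.
\end{equation}
This suffices. Given $v\in\F_2^n$, apply \eqref{eq:disc} to the $K$ balls together with their $K$ translates by $v$. For suitable $C$ and $C_K$, we obtain a point $x$ outside all $2K$ balls. Then $x,x+v\in S$, so $v\in S+S$.

Let $\Xi$ be the multiset of rows of $L_1^{-1},\dots,L_K^{-1}$. It is a union of $K$ bases, so Lemma~\ref{lem:chain} applies. The function $f$ is a sum of terms $\pm\chi_\xi e_j$, one for each member $\xi$ of $\Xi$, where $e_j$ is a standard basis vector of $\R^K$. Let $f^{(k)}$ be the sum of the terms with $\xi\in W_k\setminus W_{k-1}$.

Starting from $y_0=0$, we choose $y_k\in y_{k-1}+W_{k-1}^\perp$ for $k=1,\dots,T$. Since $f^{(k)}$ is invariant under translation by $W_k^\perp$, we will have $f(y_T)=\sum_kf^{(k)}(y_k)$. Once $y_{k-1}$ is fixed, grouping terms by cosets gives
\[
f^{(k)}(y_{k-1}+z)=\sum_{c\in P_k}\chi_c(z)w_c\qquad(z\in W_{k-1}^\perp),
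\]
with $w_c\in\Z^K$ and $\|w_c\|\le4K$. By Lemma~\ref{lem:balance} with $b=0$, we can choose $y_k$ with $\|f^{(k)}(y_k)\|=O(K^7)$. This gives the second bound in \eqref{eq:disc}.

For the first bound, we choose the $y_k$ so that the errors cancel. Let $\Lambda$ be the finite set of vectors in $\Z^K$ of norm at most $C(4K,K)$. If $V\subseteq\Lambda$ has $0$ in its convex hull, then $0$ is a rational convex combination of elements of $V$. So for each such $V$ we may fix in advance a nonempty finite sequence of elements of $V$ with sum zero.

At step $k$, let $V$ be the set of values in $\Lambda$ taken by $f^{(k)}$ on $y_{k-1}+W_{k-1}^\perp$. By Lemma~\ref{lem:hull}, its convex hull contains $0$. Choose $y_k$ so that $f^{(k)}(y_k)$ is the next term, in cyclic order, of the sequence attached to $V$. The total contribution of the steps at which a given $V$ occurs is then a partial sum of that sequence. The family of sequences is finite and depends only on $K$, so $\|f(y_T)\|=O_K(1)$.
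\end{proof}

\section{Proofs of Lemmas~\ref{lem:sphere}, \ref{lem:vectors} and~\ref{lem:field}}\label{sec:mainlem}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
Write points of $\R^5$ as $(z_1,z_2,z_3,w_1,w_2)$, and put $w_3=-w_1-w_2$. With indices modulo $3$, define
\[
\ell_i=z_{i+1}-z_{i+2}+w_i,\qquad q_i=z_i(w_{i+1}-w_{i+2}+2z_{i+1}).
\]
Both $\ell_i$ and $q_i$ change sign under $\rho_i$, and $\ell_1+\ell_2+\ell_3=0$. At a unit vector where all three $\ell_i$ vanish, we have $w_i=z_{i+2}-z_{i+1}$, and so
\begin{equation}\label{eq:q}
\sum_iq_i=\sum_iz_i(2z_i+z_{i+1}-z_{i+2})=2\sum_iz_i^2>0.
\end{equation}

We claim that for some $\eps>0$, the function $\max_i(\ell_i+\eps q_i)$ is positive on the whole sphere. If not, take $\eps_k\downarrow0$ and unit vectors $p_k$ at which $\ell_i+\eps_kq_i\le0$ for all $i$. Summing over $i$ gives $\sum_iq_i(p_k)\le0$. At a limit point of the $p_k$, all $\ell_i$ are nonpositive, hence zero, and $\sum_iq_i\le0$. This contradicts \eqref{eq:q}.

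Let $E_i$ be the compact set of unit vectors at which $\ell_i+\eps q_i$ attains the maximum of the three. This function is positive on $E_i$ and negative on $\rho_iE_i$. The two sets are therefore disjoint, and so are at positive distance.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vectors}]
Choose the vectors independently and uniformly. There are at most $2^{d(n+1)}$ cosets of codimension $d$, and each is missed by $S$ with probability $(1-2^{-d})^J\le e^{-n\log^2n}$. So $S$ is $d$-blocking with probability $1-o(1)$.

The sum of a nonempty sublist is uniform. The binary entropy of $1/20$ is less than $0.3$, so this sum has weight below $n/20$ with probability at most $2^{-0.7n}$. The number of sublists with at most $N+3$ terms is at most
\[
\left(\frac{e(J+3)}{N+3}\right)^{N+3}=n^{(1/2+o(1))N}=2^{(0.6+o(1))n}.
\]
A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
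Let $\alpha=e^{-(\log^2n)/n}$, and let $\mu$ be the product measure on $\F_2^n$ in which each bit equals $1$ with probability $(1-\alpha)/2$. Thus $\sum_\xi\mu(\xi)\chi_\xi(z)=\alpha^{\wt(z)}$. By Lemma~\ref{lem:vectors}, the space $H=\spn\{\sigma_1,\sigma_2,\sigma_3\}$ has eight elements. For $k=1,\dots,5$, let $\psi_k\colon H\to\{\pm1\}$ be the character whose value at $\sigma_i$ is the $k$-th diagonal entry of $\rho_i$. With independent standard Gaussians $\gamma_{k,\xi}$, define
\[
F_k(x)=\sum_{\xi\,:\,\chi_\xi|_H=\psi_k}\sqrt{8\mu(\xi)}\,\gamma_{k,\xi}\,\chi_\xi(x).
\]
Then $F(x+\sigma_i)=\rho_iF(x)$, the five coordinate functions are independent, and
\[
\E[F_k(x)F_k(y)]=\sum_{h\in H}\psi_k(h)\,\alpha^{\wt(x+y+h)}.
\]

Two distinct points of $X$ differ by a sum of fewer than $N$ elements of $S$. So for $x,y\in X$ and $h\in H$, Lemma~\ref{lem:vectors} gives $\wt(x+y+h)\ge n/20$ unless $x=y$ and $h=0$. Since $\alpha^{n/20-2d}=n^{-\omega(1)}$, we obtain, for all $x,y\in X$ and $t,t'\in B_d(0)$,
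\begin{equation}\label{eq:cov}
\E[F_k(x+t)F_l(y+t')]=\mathbf 1\{x=y,\ k=l\}\,\alpha^{\wt(t+t')}+O(n^{-10}).
\end{equation}

Put $\lambda=n^{-1/2}\log^4n$ and $M=\lceil N/\log n\rceil$. Call $x$ \emph{small} if $\|F(x)\|\le\lambda$. Call it \emph{steep} if
\[
\pm(F_k(x+t)-F_k(x))\ge\eta\lambda/5
\]
for some sign, some $k$, and some $t\in B_d(0)$. Every unstable point is small or steep. So if all of $X$ is unstable, then $X$ contains $N-M$ small points or $M$ steep points.

\emph{Small points.} Fix $N-M$ points of $X$. By \eqref{eq:cov}, the $5(N-M)$ values $F_k(x)$ at these points have a covariance matrix with all eigenvalues at least $1/2$. Their joint density is therefore at most $1$. Summing over the choice of points, the first alternative has probability at most
\[
2^N(2\lambda)^{5(N-M)}=n^{-(5/2-o(1))N}.
\]

\emph{Steep points.} Fix $M$ points of $X$, and a sign, an index $k$ and a shift $t$ for each. There are at most $(10N(n+1)^d)^M=e^{O(M\log^2n)}$ choices. By \eqref{eq:cov}, the sum of the $M$ signed increments is a centered Gaussian of variance at most
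\[
2M(1-\alpha^d)+O(M^2n^{-10})=O(Mn^{-1}\log^3n).
\]
It is at least $M\eta\lambda/5$ with probability at most $e^{-\Omega(M\log^5n)}$. So the second alternative has probability at most $e^{-\Omega(N\log^4n)}$, which is negligible compared with the first bound.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:chain}, \ref{lem:balance} and~\ref{lem:hull}}\label{sec:balllem}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We build the chain from the top. Suppose that its current member is $V\ne0$, and put $\Xi'=\Xi\cap V$. For $W\le V$, let $\nu(W)$ be the number of nonzero cosets of $W$ that meet $\Xi'$. Take the next member to be a subspace $W\le V$ minimizing
\[
\nu(W)+|\Xi'\setminus W|+4K\dim W.
\]
Comparing with the zero subspace gives $4K\dim W\le2|\Xi'|\le2K\dim V$. So the dimension at least halves, and $T\le1+\log n$. Comparing with a subspace $U$ such that $W\le U\le V$ gives
\[
\big(\nu(W)-\nu(U)\big)+|\Xi'\cap(U\setminus W)|\le4K\dim(U/W).
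\]
Both terms on the left are nonnegative. The bound on the first gives genericity in $V/W$, and hence in $\F_2^n/W$. The bound on the second, with $\dim(U/W)=1$, shows that each nonzero coset contains at most $4K$ members of $\Xi'$.
\end{proof}

To prove Lemma~\ref{lem:balance}, we need to know that a generic set has few linear relations. The expectation below equals the sum of $\prod_{\xi\in R}t_\xi$ over all $R\subseteq P$ with sum zero.

\begin{lemma}\label{lem:riesz}
Let $P$ be $D$-generic, and let $0\le t_\xi\le\tau\le1/(28D)$ for all $\xi\in P$. Then
\[
\E_x\prod_{\xi\in P}(1+t_\xi\chi_\xi(x))\le\exp\Big(11\sqrt{D^3\tau}\sum_{\xi\in P}t_\xi^2\Big).
\]
\end{lemma}

\begin{proof}
By (G1), we may assume that all $t_\xi$ are positive. Put $p_*=1/(14D)$.

\emph{Step 1: ordering $P$.} Let $R$ contain each element of $P$ independently with probability $p_*$. Let $\mathcal E_\xi$ be the event that, modulo $\spn(R\setminus\{\xi\})$, the vector $\xi$ equals $0$ or another element of $P$. By (G3), at most $2D|R|$ of these events occur. So some $\xi$ has $\Pr[\mathcal E_\xi]\le2Dp_*=1/7$. Put this element last, delete it, and repeat using (G1).

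We obtain an ordering $\xi_1,\xi_2,\dots$ of $P$ with the following property, where $R_{<i}=R\cap\{\xi_1,\dots,\xi_{i-1}\}$:
\begin{equation}\label{eq:order}
\Pr\big[\xi_i\in\{0,\xi_1,\dots,\xi_{i-1}\}+\spn R_{<i}\big]\le1/7.
\end{equation}
The event is increasing, so \eqref{eq:order} also holds if each $\xi_j$ is included with its own probability $p_j\in(0,p_*]$. For such a vector $p$, write $\pi_i(p)=\Pr[\xi_i\in\spn R_{<i}]$.

\emph{Step 2: $\pi_i(\lambda p)\le\lambda^{3/2}\pi_i(p)$ for $0<\lambda\le1$.} Fix $i$, and write $\pi=\pi_i$. The derivative $\partial_j\pi$ is the probability that $\xi_j$ is pivotal for the event $\xi_i\in\spn R_{<i}$. By \eqref{eq:order}, both $\pi$ and $\partial_j\pi$ are at most $1/7$. Expand the indicator of this increasing event in the $p$-biased Fourier basis, and let $a_k$ be the sum of the squared coefficients of degree $k$. The standard identities (see \cite[Chapter~8]{OD14}) are
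\[
\sum_{k\ge1}a_k=\pi(1-\pi),\qquad I:=\sum_{k\ge1}ka_k=\sum_jp_j(1-p_j)\,\partial_j\pi,\qquad a_1=\sum_jp_j(1-p_j)(\partial_j\pi)^2.
\]
Hence $\frac{12}7\pi\le2\pi(1-\pi)\le I+a_1\le\frac87I$, and so $\sum_jp_j\partial_j\pi\ge I\ge\frac32\pi$. This holds at every point $\lambda p$, so $\lambda^{-3/2}\pi(\lambda p)$ is nondecreasing in $\lambda$.

\emph{Step 3: $\sum_ip_i\pi_i(p)\le D\sum_ip_i^2$.} The left side equals $\E[|R|-\dim\spn R]$, which does not depend on the ordering. For this step only, we may therefore assume that $p_1\ge p_2\ge\cdots$. By (G2), for every $k$,
\[
\sum_{i\le k}\pi_i(p)\le\E|P\cap\spn R_{<k}|\le D\sum_{i\le k}p_i.
\]
The claim follows by summation by parts.

\emph{Step 4: the product.} Write $t_j=t_{\xi_j}$ and $Z_i=\E_x\prod_{j\le i}(1+t_j\chi_{\xi_j}(x))$. For $R\subseteq\{\xi_1,\dots,\xi_{i-1}\}$, put
\[
\omega(R)=2^{-\dim\spn R}\prod_{\xi_j\in R}2t_j\prod_{j<i,\ \xi_j\notin R}(1-t_j).
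\]
The identity $1+t\chi=(1-t)+2t\,\mathbf 1\{\chi=1\}$ gives
\[
Z_{i-1}=\sum_R\omega(R),\qquad Z_i=\sum_R\omega(R)\big(1+t_i\mathbf 1\{\xi_i\in\spn R\}\big).
\]
Under the probability measure $\omega/Z_{i-1}$, the chance that $\xi_j\in R$, given the status of all other elements, is at most $2t_j/(1+t_j)\le2t_j$. Revealing the elements one at a time, we can couple $R$ to lie inside a set that contains each $\xi_j$ independently with probability $2t_j$. Hence $Z_i/Z_{i-1}\le1+t_i\pi_i(2t)$.

Finally, take $\lambda=28D\tau$ and $p=2t/\lambda$, so that $p_j\le p_*$. Steps 2 and 3 give
\[
\ln Z_{|P|}\le\sum_it_i\pi_i(\lambda p)\le\frac{\lambda^{5/2}}2\sum_ip_i\pi_i(p)\le2D\sqrt\lambda\sum_it_i^2\le11\sqrt{D^3\tau}\sum_it_i^2.\qedhere
\]
\end{proof}

Lemma~\ref{lem:riesz} controls the characteristic function of $g$ near the origin. We pair it with a test function that uses only these frequencies and is nonpositive outside a ball.

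\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Put $\eps=1/(10m)$ and $\tau=\eps^2/(44^2D^3)$. Multiply $b$ and all $w_\xi$ by $\tau/(12D\sqrt m)$. This preserves the hypothesis on $b$, and it now suffices to find $x$ with $\|g(x)-b\|=O(\sqrt m)$.

Let $\theta\in[-6,6]^m$, and write $c_\xi=\ip\theta{w_\xi}$ and $Q=Q(\theta)$. Then $|c_\xi|\le\tau/2$ and $|\tan c_\xi|\le2|c_\xi|$. The product $\Gamma=\prod_\xi\cos c_\xi$ satisfies $e^{-(1/2+\eps)Q}\le\Gamma\le e^{-Q/2}$, and
\[
\E_xe^{i\ip\theta{g(x)}}=\Gamma\cdot\E_x\prod_\xi\big(1+i\chi_\xi(x)\tan c_\xi\big).
\]
Expand the product and apply Lemma~\ref{lem:riesz} with $t_\xi=|\tan c_\xi|$. This shows that the last expectation differs from $1$ by at most $e^{\eps Q}-1$. Also $\cos\ip\theta b\ge1-\eps Q\ge1-(e^{\eps Q}-1)$. Using $e^{-\eps Q}\ge2-e^{\eps Q}$, we conclude that
\begin{equation}\label{eq:char}
\E_x\cos\ip\theta{g(x)-b}\ge\Gamma-2\Gamma(e^{\eps Q}-1)\ge4e^{-Q/2}-3e^{-(1-2\eps)Q/2}.
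\end{equation}

Let $\phi$ be the density of a sum of six independent uniform variables on $[-1,1]$. It is even and $C^4$, with $\phi'<0$ on $(0,6)$ and $\phi''(0)<0$. On $[4,6]$ it is a positive multiple of $(6-s)^5$. Hence $\phi'''/|\phi'|$ is bounded above on $(0,6)$. For a large absolute constant $\kappa$, the even function $\kappa\phi+\phi''$ is therefore nonincreasing on $[0,\infty)$, and so nonnegative. Define
\[
h(\theta)=\sum_{j=1}^m(\kappa\phi+\phi'')(\theta_j)\prod_{k\ne j}\phi(\theta_k).
\]
This function is nonnegative, supported on $[-6,6]^m$, and nonincreasing along rays from the origin. Its Fourier transform is
\[
\Psi(z):=\int h(\theta)\cos\ip\theta z\,d\theta=(\kappa m-\|z\|^2)\prod_{j=1}^m\Big(\frac{\sin z_j}{z_j}\Big)^6.
\]
Rescaling $\theta$ and using monotonicity along rays gives
\[
\int he^{-(1-2\eps)Q/2}\le(1-2\eps)^{-m/2}\int he^{-Q/2}\le\sqrt{5/4}\int he^{-Q/2}.
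\]
Since $3\sqrt{5/4}<4$, integrating \eqref{eq:char} against $h$ yields $\E_x\Psi(g(x)-b)>0$. So $\|g(x)-b\|^2<\kappa m$ for some $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hull}]
The $w_\xi$ take at most $(2D+1)^m$ values. Replacing these values by distinct standard basis vectors gives a new function, of which $g$ is the image under a linear map of norm $O_{D,m}(1)$. So, after changing $m$, we may assume that every $w_\xi$ is one of $e_1,\dots,e_m$. By the separating hyperplane theorem, it suffices to find, for each $u\in\R^m$, a point $x$ with $\ip u{g(x)}\le0$ and $\|g(x)\|=O_{D,m}(1)$.

Let $n_j$ be the number of $\xi$ with $w_\xi=e_j$. Starting from $M_0=0$, define
\[
D_k=D(mM_k+1),\qquad\Delta_k=C_0D_k^4m^3,\qquad M_{k+1}=2D_k+10m\Delta_k^2.
\]
For some $k\in\{0,\dots,m\}$, no $n_j$ lies in $(M_k,M_{k+1}]$. Call a coordinate $j$ \emph{rare} if $n_j\le M_k$, and \emph{frequent} otherwise. Let $U$ be the span of all $\xi$ belonging to rare coordinates, so that $\dim U\le mM_k$.

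Let $g_U$ be the sum of the terms of $g$ with $\xi\in U$. It has mean zero, so we can fix $y$ with $\ip u{g_U(y)}\le0$. By (G2), $\|g_U(y)\|\le D_k$. For $z\in U^\perp$, we have
\[
g(y+z)=g_U(y)+g'(z),\qquad g'(z)=\sum_{c\in P'}\chi_c(z)w'_c,\qquad w'_c=\sum_{\xi\in P\cap c}\chi_\xi(y)w_\xi,
\]
where $P'$ is the set of nonzero cosets of $U$ that meet $P$. Every subspace $U'\supsetneq U$ satisfies $D\dim U'\le D_k\dim(U'/U)$. It follows that $P'$ is $D_k$-generic and, by (G2), that $\|w'_c\|\le D_k$.

The vectors $w'_c$ are supported on the frequent coordinates. By (G3), for each frequent $j$, at least $M_{k+1}-2D_k=10m\Delta_k^2$ of them equal $\pm e_j$. Thus
\[
\sum_{c\in P'}\ip\theta{w'_c}^2\ge10m\Delta_k^2\sum_{j\text{ frequent}}\theta_j^2.
\]
Let $u'$ be the projection of $u$ onto the frequent coordinates. Put $b=-\Delta_ku'/\|u'\|$, or $b=0$ if $u'=0$. By the last display, Lemma~\ref{lem:balance} applies to $g'$ and $b$, and gives $z\in U^\perp$ with $\|g'(z)-b\|\le\Delta_k$. Then
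\[
\ip u{g'(z)}=\ip{u'}{g'(z)}\le\ip{u'}b+\Delta_k\|u'\|=0.
\]
So $x=y+z$ satisfies $\ip u{g(x)}\le0$ and $\|g(x)\|\le D_m+2\Delta_m$, as required.
\end{proof}

\end{document}
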